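\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Remark}{\vskip 2mm\noindent{\em Remark}. }
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{{\bf R}}
\newcommand{\z}{{\bf Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
\Large\bf A Weyl law for decay rates of damped waves\\
in the disc and on surfaces of revolution
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}
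\noindent
{\bf Abstract}: We consider the question whether the decay rates of the eigenmodes of a damped wave equation are distributed like the time averages of the damping along rays. We prove that they are in the disc, and on simple surfaces of revolution whose closed geodesics have measure zero, for every damping which is analytic in the angular variable and whose angular mean has bounded variation. The damping need not be symmetric or small, and there is no Diophantine condition and no condition on the resonant tori. The proof rests on a subexponential bound for the resolvent inside the spectral band. The same law is obtained for every bounded measurable damping in an ergodic billiard.

\section{Introduction and statement of results}

This paper is about the statistical distribution of the decay rates of damped waves. We first describe the setting and the question.

Let $M$ be a compact connected Riemannian manifold of dimension $n\geq 2$, either without boundary or with a piecewise smooth Lipschitz boundary, as in~\cite{ZZ}. Let $\Delta$ be the Laplacian, with the Dirichlet condition when $\partial M\neq\emptyset$, and put $\Lambda=\sqrt{-\Delta}$. We write $N(R)\sim C_MR^n$ for the number of eigenvalues of $\Lambda$ in $[0,R]$. Given a real valued $a\in L^\infty(M)$, the damped wave equation
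$$
(\partial_t^2-\Delta+2a\,\partial_t)v=0
$$
has a solution $v=e^{it\tau}u$ exactly when
\begin{equation}\label{pencil}
(-\Delta+2i\tau a-\tau^2)u=0 .
\end{equation}
If $u\neq0$, then $\tau$ is called an eigenfrequency and $\Im\tau$ is its decay rate. In the unknowns $(i^{-1}\partial_t\pm\Lambda)v$, the evolution is generated by the operator
\begin{equation}\label{gen}
\cA=D+iB_a,\qquad
D=\begin{pmatrix}\Lambda&0\\0&-\Lambda\end{pmatrix},\qquad
B_a=\begin{pmatrix}a&a\\a&a\end{pmatrix},
\end{equation}
acting on $\cH=L^2(M)\oplus L^2(M)$, where the norm is the energy norm. The nonzero eigenfrequencies are the nonzero eigenvalues of $\cA$, and we count them with algebraic multiplicity. They lie in a horizontal band, and their real parts obey the usual Weyl law, see~\cite{MM},~\cite{Sj}.

Let $\varphi_t$ be the geodesic or billiard flow on $S^*M$, defined almost everywhere for the normalized Liouville measure $\mu$. For $b\in L^\infty(M)$ we set
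$$
\av{b}_T=\frac1T\int_0^Tb\circ\varphi_t\,dt,\qquad
\av{b}_\infty=\lim_{T\to\pm\infty}\av{b}_T .
$$
The limit exists almost everywhere and in $L^2(\mu)$. According to geometrical optics, a wave following a ray decays at the rate $\av{a}_\infty$. We shall say that {\em the Weyl law for the decay rates} holds if
\begin{equation}\label{W}
\lim_{R\to\infty}\frac1{N(R)}\sum_{0<\Re\tau\leq R}g(\Im\tau)=\int_{S^*M}g(\av{a}_\infty)\,d\mu,\qquad g\in C(\real).
\end{equation}

Do the decay rates have a limit distribution, and is it given by the time averages? This question goes back to Sj\"ostrand~\cite{Sj} and Asch and Lebeau~\cite{AL}, and it is listed as an open problem in Section 2.3 of Nonnenmacher's survey~\cite{No}. The basic general result is the following one.

\begin{theo}[Sj\"ostrand~\cite{Sj}]\label{thSj}
Let $\partial M=\emptyset$ and $a\in C^\infty(M)$. For $\eps>0$, the number of eigenfrequencies with $R\leq\Re\tau\leq R+1$ and
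\begin{equation}\label{band}
\Im\tau\notin[\operatorname{ess\,inf}\av{a}_\infty-\eps,\ \operatorname{ess\,sup}\av{a}_\infty+\eps]
\end{equation}
is $o(R^{n-1})$.
\end{theo}

This gives (\ref{W}) when $\av{a}_\infty$ is constant. For quantitative refinements in negative curvature we refer to~\cite{An} and~\cite{Gong}. When $\av{a}_\infty$ is not constant, one has to count eigenvalues in the interior of the band. There $\cA$ is far from normal, its resolvent may be very large, and quasimodes need not lie near eigenvalues.

Asch and Lebeau~\cite{AL} calculated the distribution in a radially symmetric situation and confirmed it numerically. Without symmetry of the damping, the closest result that we know is due to Hitrik and Sj\"ostrand~\cite{HS2}, building on~\cite{HSV}. It concerns analytic integrable systems in dimension two, and is applied in~\cite{HS2} to damped waves on simple surfaces of revolution. They count the eigenvalues between two levels, under the hypothesis that each level is the average of the damping over finitely many Diophantine tori and is not a limit of time averages on any other invariant set. Now the averages along the closed orbits of a resonant torus fill an interval, and a single such interval may cover all the levels of interest. Resonant tori are analyzed in~\cite{HS1}, under further hypotheses.

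Our main result requires no assumption on the levels, and it allows a boundary and discontinuous dampings. We shall say that $M$ is a {\em simple rotational surface} in either of the following cases:
\begin{enumerate}
\item[(a)] $M$ is the closed unit disc in $\real^2$, with polar coordinates $(s,\theta)$.
\item[(b)] $M$ is the two-sphere with a smooth metric $ds^2+f(s)^2d\theta^2$, the only critical point of $f$ is a nondegenerate maximum, and the closed geodesics form a set of measure zero in $S^*M$. We normalize the metric so that $\max f=1$.
\end{enumerate}
For an analytic metric, the condition on the closed geodesics only excludes the case when all of them are closed. On the damping we assume that, for some $\kappa>0$,
\begin{equation}\label{hyp}
a=\sum_{l\in\z}a_l(s)e^{il\theta},\qquad \norm{a_l}_{L^\infty}\leq Ce^{-2\kappa|l|},\qquad a_0\ \mbox{has bounded variation}.
\end{equation}
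This holds for every real analytic function on the closed disc or on an analytic surface of revolution.

\begin{theo}\label{thW}
Let $M$ be a simple rotational surface and let $a$ be real valued and satisfy {\rm(\ref{hyp})}. Then the Weyl law {\rm(\ref{W})} holds. In the disc, the limit in {\rm(\ref{W})} is equal to
\begin{equation}\label{disc}
\frac2\pi\int_{-1}^1g(c(x))\sqrt{1-x^2}\,dx,\qquad
c(x)=\int_0^1a_0\Big(\sqrt{x^2+t^2(1-x^2)}\Big)\,dt .
\end{equation}
\end{theo}

\Remark In both cases the limit depends only on $a_0$. Thus the part $a-a_0$, however large it is, has no effect on the limit distribution. It does couple all the angular momenta, and it can make the intervals attached to the resonant tori as long as we please.

\vskip2mm
Theorem \ref{thW} is tied to a resolvent estimate. In dimension two, the determinant method bounds the resolvent in the band by $\exp(C|z|\log(1/d))$, where $d\ll1$ is the distance to the spectrum; see Proposition 5.2 of~\cite{Hi}. An exponential bound is just too weak to control the distribution of the eigenvalues. We show that the growth is in fact subexponential at most points.

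\begin{theo}\label{thR}
Under the assumptions of Theorem {\rm\ref{thW}}, for every $\gamma>0$ the set
$$
\{z;\ 0\leq\Re z\leq R,\ \norm{(\cA-z)^{-1}}>e^{\gamma\Re z}\}
$$
has area $o(R)$ as $R\to\infty$.
\end{theo}

The first step of the proof needs no symmetry. It extends Theorem \ref{thSj}, in a cumulative form, to billiards and to measurable dampings.

\begin{theo}\label{thB}
Let $M$ be as in the beginning of this section and let $a\in L^\infty(M)$ be real valued. For $\eps>0$, the number of eigenfrequencies with $0<\Re\tau\leq R$ which satisfy {\rm(\ref{band})} is $o(R^n)$. If $\av{a}_\infty$ is constant, and in particular if the billiard flow is ergodic, then {\rm(\ref{W})} holds.
\end{theo}

\Remark The last statement applies to the stadium and to the Sinai billiard. It also applies to all rational polygons, where the flow in almost every direction is ergodic by~\cite{KMS}. With the ergodicity theorem of the preprint~\cite{OA}, it then covers all triangles.

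\Remark We do not settle the question of~\cite{No} for arbitrary manifolds and smooth dampings. Both the analyticity in $\theta$ and the dimension two are used in the proof of Theorem \ref{thW}.

\vskip2mm
The idea of the proof is as follows. At frequency $R$ we cut the range of the angular momentum into blocks of length $\delta R$. On one block the time average is nearly constant, so that the determinant of the block can be abnormally small only in a thin strip. Subharmonicity then shows that, outside a small set, the resolvents of all the blocks are at most $e^{\kappa\delta R/2}$. The same is true after a complex rotation $\theta\mapsto\theta\pm i\kappa$, since this does not change $\av{a}_\infty$. It follows that the resolvent decays exponentially across a block, and the blocks can be glued together. No normal form is needed.

Several ingredients are borrowed. The averaging by conjugation comes from~\cite{Sj}. The opening of a spectral gap by a finite rank perturbation, and the resulting determinant estimates, are due to Markus and Matsaev~\cite{MM} and Sj\"ostrand~\cite{Sj}; we use them as in Section 5 of~\cite{Hi}. The complex rotation is a Combes--Thomas argument~\cite{CT}. Gluing local resolvents which are controlled by subharmonicity is familiar from the theory of Anderson localization~\cite{BGS}. The comparison of two spectra by means of small singular values is modelled on the replacement principle of~\cite{TV}.

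Section 2 collects some facts on singular values and sets up a crude symbolic calculus. In Section 3 we estimate the resolvent outside the range of the time averages and deduce Theorem \ref{thB}. The gluing is carried out in Section 4, where Theorem \ref{thR} is proved, and the eigenvalues are counted in Section 5.

\section{Preliminaries}

We denote by $s_1(X)\geq s_2(X)\geq\ldots$ the singular values (approximation numbers) of a bounded operator $X$, and by $\norm{X}_1$ and $\norm{X}_2$ its trace norm and Hilbert--Schmidt norm. Our reference for these notions, and for perturbation determinants, is~\cite{GK}. Integrals over subsets of the complex plane are taken with respect to area. Put
$$
\ell(X)=\sum_j\log^+s_j(X).
$$
Then $\log\norm{X}\leq\ell(X)$, $\ell(UXV)\leq\ell(\norm{U}\norm{V}X)$, and $\ell$ is additive on direct sums. Factoring a sum through the direct sum of its terms, we get
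\begin{equation}\label{sum}
\ell(X_1+\ldots+X_r)\leq\ell(rX_1)+\ldots+\ell(rX_r).
\end{equation}
If $S$ has finite rank, then $|\det(1+S)|$ is the product of the singular values of $1+S$ on a finite dimensional reducing subspace, and $s_j(1+S)\leq1+s_j(S)$. Hence
\begin{equation}\label{ldet}
\ell((1+S)^{-1})\leq\norm{S}_1-\log|\det(1+S)| .
\end{equation}
Next let $F$ and $F'$ be square matrices of the same size, with $F$ invertible. By the inequalities of Weyl and Horn,
$$
\log|\det F'F^{-1}|\leq\sum_j\log\big(1+s_j(F'-F)s_j(F^{-1})\big).
$$
Since $1+xy\leq(1+x/\eps)\max(1,\eps y)$ for $x,y\geq0$ and $\eps>0$, it follows that
\begin{equation}\label{comp}
\log|\det F'|-\log|\det F|\leq\eps^{-1}\norm{F'-F}_1+\ell(\eps F^{-1}).
\end{equation}

We also need a standard consequence of the Riesz representation and the Harnack inequality. Let $V$ be an open rectangle, $z_0\in V$, and let $V'\subset V$ be compact. If $u$ is subharmonic on $V$, then
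\begin{equation}\label{sub}
u\leq t,\quad u(z_0)\geq-t\quad\Longrightarrow\quad \norm{u}_{L^2(V')}+(\Delta_zu)(V')\leq Ct,
\end{equation}
where $\Delta_z$ is the Laplacian in the plane and $C=C(V,V',z_0)$.

\vskip2mm
From now on $R\to\infty$ is a large parameter, and $P=P_R$ is a family of orthogonal projections on $\cH$ commuting with $D$. We write $X^P=PXP$, viewed as an operator on $\ran P$ when convenient. For a complex valued $b\in L^\infty(M)$ we define $B_b$ as in (\ref{gen}), and put
$$
A(b,P)=D+iB_b^P\quad\mbox{on }\ran P.
$$
This operator has a compact resolvent, and
\begin{equation}\label{triv}
\norm{(A(b,P)-z)^{-1}}\leq(|\Im z|-2\norm{b}_{L^\infty})^{-1},\qquad |\Im z|>2\norm{b}_{L^\infty}.
\end{equation}

\begin{prop}\label{real}
Let $0\leq x_1<x_2$. The number of eigenvalues of $A(b,P)$ with real part in $(x_1R,x_2R]$ is
$$
\tr\big(P\,1_{(x_1R,x_2R]}(D)\big)+o(R^n).
$$
Moving the endpoints by $\cO(1)$ changes this number by $o(R^n)$.
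\end{prop}

\begin{proof}
With $A=A(b,P)$ we have $(A/R\pm i)^{-1}=(D/R\pm i)^{-1}(1+\cO(1/R))$. The norm of $(D/R\pm i)^{-1}$ in the Schatten class of order $n+1$ is $\cO(R^{n/(n+1)})$. By Weyl's inequality, the eigenvalues of $A$ therefore satisfy $\sum(1+|\tau|/R)^{-n-1}=\cO(R^n)$. Let $r(x)=(x-i)^{-j}(x+i)^{-l}$, with $j\geq n+1$ and $l\geq0$. H\"older's inequality and Lidskii's theorem give
$$
\sum r(\Re\tau/R)=\tr r(A/R)+\cO(R^{n-1})=\tr\big(P\,r(D/R)\big)+\cO(R^{n-1}).
$$
If $f$ is continuous with compact support, then $(x-i)^{n+1}f(x)$ is a uniform limit of polynomials in $(x\pm i)^{-1}$. Hence $\sum f(\Re\tau/R)=\tr(Pf(D/R))+o(R^n)$. We conclude by approximating the indicator function from above and from below, using that $N(R)\sim C_MR^n$.
\end{proof}

We now introduce the symbolic calculus. Operators on $L^2(M)$ will also act diagonally on $\cH$. Let $\Pi=1_{[0,2R]}(\Lambda)$. For a uniformly bounded family $X=X_R$ of operators on $L^2(M)$ or on $\cH$, put
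$$
\norm{X}_*=\limsup_{R\to\infty}N(2R)^{-1/2}\norm{X\Pi}_2 .
$$
We call $X$ {\em negligible} if $\norm{X}_*=0$, and {\em tame} if $(1-\Pi)X$ is negligible. We have
\begin{equation}\label{ideal}
\norm{YX}_*\leq\sup_R\norm{Y}\,\norm{X}_*,\qquad\mbox{and}\qquad
\norm{XY}_*\leq\sup_R\norm{Y}\,\norm{X}_*\quad\mbox{if $Y$ is tame}.
\end{equation}
The tame families form an algebra, closed under limits for $\norm{\cdot}_*$, in which the negligible ones form a closed two-sided ideal. Families commuting with $\Pi$ are tame, and a fixed compact operator is negligible.

By an {\em interior operator} we mean a classical pseudodifferential operator $U$ of order $0$ whose kernel has compact support away from the boundary. Its principal symbol is denoted by $\sigma(U)$. We use the following two facts, for which we refer to~\cite{ZZ}.
\begin{itemize}
\item (Local Weyl law.) We have $N(r)^{-1}\tr(U1_{[0,r]}(\Lambda))\to\int\sigma(U)\,d\mu$ as $r\to\infty$. In particular, $\norm{U}_*=\norm{\sigma(U)}_{L^2(\mu)}$.
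\item (Egorov's theorem.) For each $t$ there is an open subset of $S^*M$ of full measure, consisting of points whose trajectories have only regular transversal reflections during $[-|t|,|t|]$, with the following property. If $U$ is microsupported in this set and $\chi$ is a smooth cutoff supported in the interior of $M$, then $\chi e^{it\Lambda}Ue^{-it\Lambda}\chi$ is, up to a compact operator, an interior operator with the symbol $\chi^2\,\sigma(U)\circ\varphi_t$.
\end{itemize}
We say that a fixed bounded operator $X$ on $L^2(M)$ {\em has the symbol} $\sigma\in L^\infty(S^*M)$ if $\norm{X-U}_*+\norm{\sigma-\sigma(U)}_{L^2(\mu)}$ can be made arbitrarily small by a choice of the interior operator $U$.

\begin{prop}\label{calc}
\begin{enumerate}
\item If $X$ has the symbol $\sigma$, then $X$ is tame, $\norm{X}_*=\norm{\sigma}_{L^2(\mu)}$, and $N(r)^{-1}\tr(X1_{[0,r]}(\Lambda))\to\int\sigma\,d\mu$.
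\item Symbols add and multiply when the operators do. If $X$ is selfadjoint with a real symbol $\sigma$, and $f$ is continuous, then $f(X)$ has the symbol $f(\sigma)$.
\item If $b\in L^\infty(M)$ and $\psi$ is continuous, then $b(t)=e^{it\Lambda}be^{-it\Lambda}$ has the symbol $b\circ\varphi_t$, and $\int_0^T\psi(t)b(t)\,dt$ has the symbol $\int_0^T\psi(t)\,b\circ\varphi_t\,dt$.
\end{enumerate}
\end{prop}

\begin{proof}
If $U$ is an interior operator, then $[\Lambda^2,U]$ is of order one. Hence, for $\eta>0$,
$$
\norm{(1-\Pi)U1_{[0,(2-\eta)R]}(\Lambda)}=\cO(1/(\eta R)).
$$
The remaining part of $\Pi$ has rank $\cO(\eta R^n)$ for large $R$, so $U$ is tame. The first statement follows by approximation. For products, (\ref{ideal}) gives
$$
\norm{XX'-UU'}_*\leq\norm{X'}\,\norm{X-U}_*+\norm{U}\,\norm{X'-U'}_*,
$$
and there is a similar inequality for the symbols. We choose first $U$ and then $U'$. Continuous functions are handled by polynomial approximation.

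The Dirichlet heat kernel at time $R^{-2}$ is $\cO(R^n)$ on the diagonal, and hence so is the kernel of $\Pi$. Thus $\norm{b}_*\leq C\norm{b}_{L^2(M)}$. Approximating $b$ in $L^2$ by test functions, we see that $b$ has the symbol $b$. In this approximation we may take $U$ microsupported in any given open set of full measure. The operator $X=e^{it\Lambda}Ue^{-it\Lambda}$ is tame, and
\begin{equation}\label{cut}
\norm{X-\chi X\chi}_*\leq2\norm{X}\,\norm{1-\chi}_*,\qquad 0\leq\chi\leq1,
\end{equation}
which can be made arbitrarily small. Since $\norm{\cdot}_*$ is invariant under conjugation by $e^{it\Lambda}$, Egorov's theorem shows that $b(t)$ has the symbol $b\circ\varphi_t$. In particular $\norm{b(t)-b(t')}_*=\norm{b\circ\varphi_{t-t'}-b}_{L^2(\mu)}$ tends to zero with $t-t'$. By Minkowski's inequality and Fatou's lemma, the Riemann sums of the integral converge to it for $\norm{\cdot}_*$. This gives the last statement.
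\end{proof}

\section{Proof of Theorem \ref{thB}}

In this section $M$ is arbitrary. We fix a complex valued $b$ with $\norm{b}_{L^\infty}\leq b_0$, and put
$$
h=10(1+b_0).
$$
The family $P$ will be called {\em admissible} if $[P,b]$ is negligible. Theorem \ref{thB} only needs $P=1$, but the general case is used in Section 4. For $T>0$ let
$$
B_T=\frac1T\int_0^Te^{itD}be^{-itD}\,dt .
$$
This is a diagonal operator on $\cH$, of norm at most $b_0$, whose entries have the symbols $\av{b}_{T}$ and $\av{b}_{-T}$.

\begin{prop}\label{aver}
Let $P$ be admissible and $T>0$. There are operators $W$ on $\ran P$, with $\norm{W^{\pm1}}\leq C_T$, such that
$$
W A(b,P)W^{-1}=D+iB_T^P+X,
$$
where $X$ is uniformly bounded and negligible.
\end{prop}

\begin{proof}
We write $\equiv$ for equality modulo negligible families. If $Y$ is bounded, preserves the domain of $D$, and $[Y,D]$ is bounded, then
\begin{equation}\label{duh}
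e^YDe^{-Y}=D+\int_0^1e^{sY}[Y,D]e^{-sY}\,ds .
\end{equation}
We first remove the off-diagonal entries of $B_b$. The operator
$$
y=i\int_0^\infty e^{-s(\Lambda+1)}\,b\,e^{-s(\Lambda+1)}\,ds
$$
is compact, preserves the domain of $\Lambda$, and satisfies $\Lambda y+y\Lambda=ib-2y$. Therefore
$$
Y=\begin{pmatrix}0&y\\-y&0\end{pmatrix}\quad\mbox{satisfies}\quad
[Y,D]=-(ib-2y)\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Since $Y^P$ is negligible, (\ref{duh}) gives $e^{Y^P}A(b,P)e^{-Y^P}\equiv D+ib^P$.

Next put $G=\int_0^T(1-t/T)e^{itD}be^{-itD}\,dt$. An integration by parts gives $[G,D]=i(B_T-b)$. The operators $b$, $B_T$ and $G$ are diagonal and their entries have symbols, so they commute modulo negligible operators. Their commutators with $P$ are negligible, because $e^{itD}$ commutes with $P$ and $\Pi$. Hence $b^P$, $B_T^P$ and $G^P$ also commute modulo negligible families. By (\ref{duh}),
$$
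e^{G^P}(D+ib^P)e^{-G^P}\equiv D+i(B_T^P-b^P)+ib^P=D+iB_T^P .
$$
We take $W=e^{G^P}e^{Y^P}$.
\end{proof}

In what follows we write $E_{k,L}=1_{[k-L,k+L]}(D)$.

\begin{prop}\label{out}
Let $P$ be admissible, $A=A(b,P)$, $[\alpha,\beta]\subset[-b_0,b_0]$, and let $\cK=\cK_R$ be a set of integers in $[0,R]$. Assume that there is an operator $Q$ with a symbol $q$, such that
\begin{enumerate}
\item[\rm(i)] $\av{b}_\infty\in[\alpha,\beta]$ almost everywhere on $\{q\neq0\}$;
\item[\rm(ii)] for each $L$ and all large $R$, $QPE_{k,L}=PE_{k,L}$ for all $k\in\cK$.
\end{enumerate}
Fix $w\in(0,1]$ and put
$$
U_k=\{z;\ |\Re z-k|\leq2,\ |\Im z|\leq h,\ \dist(\Im z,[\alpha,\beta])\geq w\}.
$$
Then $A$ has $o(R^n)$ eigenvalues in $\bigcup_{k\in\cK}U_k$, and
\begin{equation}\label{outint}
\lim_{\eps\to0}\ \limsup_{R\to\infty}\ R^{-n}\sum_{k\in\cK}\int_{U_k}\ell\big(\eps(A-z)^{-1}\big)=0 .
\end{equation}
\end{prop}

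\begin{proof}
We treat the upper component $U_k^+$ of $U_k$; the lower one is handled in the same way. Constants denoted by $C$ may depend on $w$ but not on $T$.

Let $\vartheta:\real\to[\alpha,\beta]$ be the nearest point map, and put
$$
\Theta=\vartheta\big((B_T+B_T^*)/2\big),\qquad Z=B_T-\Theta .
$$
Then $\norm{Z}\leq2b_0$. The diagonal entries of $ZQ$ have the symbols $(\av{b}_{\pm T}-\vartheta(\Re\av{b}_{\pm T}))q$. By (i) and the ergodic theorem,
\begin{equation}\label{erg}
\norm{ZQ}_*\to0,\qquad T\to\infty .
\end{equation}
By Proposition \ref{aver},
$$
A':=WAW^{-1}=A_0+iZ^P+X,\qquad A_0=D+i\Theta^P .
$$
Let $V_k=\{|\Re z-k|<3,\ \beta+w/2<\Im z<h+1\}$. Since $\Theta^P\leq\beta$ on $\ran P$, we have for $z\in V_k$,
$$
\norm{(A_0-z)^{-1}}\leq\frac1{\Im z-\beta}\leq\frac2w,\qquad
\norm{(D-z)(A_0-z)^{-1}}\leq C .
$$
Hence $\norm{(1-E_{k,L})(A_0-z)^{-1}}\leq C/(L-3)$. We can therefore choose $L_1$ independent of $T$, and $L_2$ depending on $T$, so that on $V_k$,
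\begin{equation}\label{quarter}
\norm{Z^P(1-E_{k,L_1})(A_0-z)^{-1}}\leq\frac14,\qquad
\norm{X(1-E_{k,L_2})(A_0-z)^{-1}}\leq\frac14 .
\end{equation}
Put $K=iZ^PE_{k,L_1}+XE_{k,L_2}$, an operator of finite rank. By (\ref{quarter}), $A'-K-z$ has an inverse of norm at most $4/w$ on $V_k$. We write
\begin{equation}\label{fact}
A'-z=(A'-K-z)(1+S(z)),\qquad S(z)=(A'-K-z)^{-1}K .
\end{equation}
The zeros of $d_k(z)=\det(1+S(z))$ in $V_k$ are the eigenvalues of $A$, with multiplicities, and $\log|d_k|\leq\norm{S}_1\leq C\norm{K}_1$.

We need a lower bound at $z_k=k+ih$ in which the term containing $Z$ is not multiplied by $C_T$. Let $A''=A'-XE_{k,L_2}$. Our choice of $h$ gives $\norm{Z^P(A_0-z_k)^{-1}}\leq1/4$, and together with (\ref{quarter}) this shows that $\norm{(A''-z_k)^{-1}}\leq1$. By (\ref{triv}), $\norm{(A'-z_k)^{-1}}\leq C_T$. Now
\begin{align*}
(1+S(z_k))^{-1}&=1-(A'-z_k)^{-1}K,\\
(A'-z_k)^{-1}&=(A''-z_k)^{-1}-(A'-z_k)^{-1}XE_{k,L_2}(A''-z_k)^{-1}.
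\end{align*}
It follows that, with a new constant $C_T\geq1$,
$$
\log|d_k(z_k)|\geq-t_k,\qquad t_k:=\norm{Z^PE_{k,L_1}}_1+C_T\norm{XE_{k,L_2}}_1\geq\norm{K}_1 .
$$
By (\ref{sub}), the number of eigenvalues in $U_k^+$ and the integral of $|\log|d_k||$ over $U_k^+$ are both at most $Ct_k$. If $\eps\leq w/(4\norm{W}\norm{W^{-1}})$, then (\ref{fact}) and (\ref{ldet}) give
$$
\int_{U_k^+}\ell\big(\eps(A-z)^{-1}\big)\leq\int_{U_k^+}\ell\big((1+S(z))^{-1}\big)\leq Ct_k .
$$

It remains to sum over $k$. By (ii), $Z^PE_{k,L_1}=PZQE_{k,L_1}P$. For large $R$ we have $\sum_kE_{k,L}\leq(2L+1)\Pi$. The Cauchy--Schwarz inequality therefore gives
$$
\sum_k\norm{Z^PE_{k,L_1}}_1\leq\sum_k\norm{ZQE_{k,L_1}}_2\norm{E_{k,L_1}}_2\leq(2L_1+1)\norm{ZQ\Pi}_2\norm{\Pi}_2 .
$$
In the same way $\sum_k\norm{XE_{k,L_2}}_1=o(R^n)$, since $X$ is negligible. Thus
$$
\limsup_{R\to\infty} R^{-n}\sum_kt_k\leq C\norm{ZQ}_*,
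$$
and both statements follow from (\ref{erg}) on letting $T\to\infty$.
\end{proof}

To prove Theorem \ref{thB}, we apply Proposition \ref{out} with $b=a$, $P=1$, $Q=1$ and $\cK=\z\cap[0,R]$, taking for $\alpha$ and $\beta$ the essential bounds of $\av{a}_\infty$. This gives the first statement. The second follows from it and from Proposition \ref{real}.

\section{Proof of Theorem \ref{thR}}

In the rest of the paper $M$ is a simple rotational surface and $a$ satisfies (\ref{hyp}). Let $J=i^{-1}\partial_\theta$. This operator commutes with $\Lambda$, and $|J|\leq\Lambda$. Its principal symbol restricts to a function $p:S^*M\to[-1,1]$. The bounded operator
$$
\widehat J=J(1+\Lambda^2)^{-1/2}
$$
has the symbol $p$ in the sense of Section 2. Indeed, it is tame, and by finite speed of propagation $\chi\widehat J\chi$ is an interior operator with the symbol $\chi^2p$, so that (\ref{cut}) applies. We introduce the complex rotations of the damping,
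$$
a^\sigma=\sum_le^{\sigma\kappa l}a_l(s)e^{il\theta},\qquad\sigma\in\{-1,0,1\}.
$$
We take $b_0=\max_\sigma\norm{a^\sigma}_{L^\infty}$ and define $h$ as in Section 3. The geometry enters through the next result.

\begin{prop}\label{geom}
\begin{enumerate}
\item The number of eigenvalues of $\Lambda$ on $\ker(J-m)$ in an interval of length one is bounded, uniformly in $m\in\z$ and in the interval.
\item There is a continuous real function $c$ of bounded variation on $[-1,1]$ such that $\av{a^\sigma}_\infty=c(p)$ almost everywhere, for $\sigma=-1,0,1$.
\end{enumerate}
\end{prop}

\begin{proof}
In the disc the eigenvalues are the positive zeros of the Bessel function of order $|m|$, and consecutive zeros differ by more than $3$. In case (b) we use a theorem of Colin de Verdi\`ere~\cite{CdV}: the eigenvalues on $\ker(J-m)$ are of the form $H(m,l+1/2)+\cO(1)$, $l\geq|m|$, where $H$ is the norm of a covector written as a function of the action variables. The derivative of $H$ in the second variable is $2\pi$ divided by the period of the motion in $s$. This period is bounded, as the formula below shows. The first statement follows.

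For $0<|x|<1$, the flow on $\{p=x\}$ is a suspension of a rotation of the circle. The angle is an irrational multiple of $\pi$ for almost every $x$. In case (b) this is our assumption, and in the disc the angle is $2\arccos x$. By the ergodic theorem and Fubini's theorem, $\av{a^\sigma}_\infty$ is almost everywhere the mean of $a^\sigma$ over the level set of $p$. This mean is unchanged by rotations, so it equals the mean $c(x)$ of $a_0$.

In the disc, $c$ is given by (\ref{disc}), and the distribution of $p$ has a density proportional to the chord length $2\sqrt{1-x^2}$. In case (b), define the increasing function $s=s(t)$, $-1\leq t\leq1$, by $f(s)^2=1-t^2$. The function $\rho(t)=f\,ds/dt=-t/f'(s)$ is positive and smooth on $[-1,1]$. Here we use that the maximum of $f$ is nondegenerate, and that $f'$ is a smooth function of $f^2$ near the poles. With $y=\sqrt{1-x^2}$, the time element on $\{p=x\}$ is $\rho(t)\,dt/\sqrt{y^2-t^2}$. Hence
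$$
c(x)=\int_{-\pi/2}^{\pi/2}a_0(s(y\sin u))\,\rho(y\sin u)\,du\Big/\int_{-\pi/2}^{\pi/2}\rho(y\sin u)\,du .
$$
In both cases the integrands are functions of bounded variation composed with monotone functions of $|x|$. So $c$ has bounded variation, and has limits at $\pm1$. Since $a_0$ has at most countably many discontinuities, $c$ is continuous by dominated convergence.
\end{proof}

We now define the blocks. Let $\delta>0$ be small, with $1/\delta$ an integer. Constants denoted by $C$ are independent of $\delta$, and $R$ is taken large depending on $\delta$. Put
$$
\cK=\z\cap[(1-\delta)R,R],\qquad S_k=\{z;\ |\Re z-k|\leq1,\ |\Im z|\leq h\}.
$$
For $-1/\delta\leq j<1/\delta$, let $P_j$ be the spectral projection of $J$ for the interval $[j\delta R,(j+1)\delta R)$, where the first interval is extended to $-\infty$ and the last one to $+\infty$. Thus $\sum P_j=1$. Let $\widetilde P_j=P_{j-1}+P_j+P_{j+1}$, undefined terms being omitted. Put
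$$
I_j=[(j-4)\delta,(j+5)\delta]\cap[-1,1],\qquad[\alpha_j,\beta_j]=c(I_j),\qquad w_j=\beta_j-\alpha_j+\delta .
$$
By Proposition \ref{geom}, $\sum_jw_j\leq C$ and $\max_jw_j\to0$ as $\delta\to0$. Therefore
\begin{equation}\label{omega}
\omega=\omega(\delta):=\sum_jw_j^2\longrightarrow0,\qquad\delta\to0 .
\end{equation}
We assume that $\omega\leq1$.

Let us check that Proposition \ref{out} applies with $b=a^\sigma$, $P\in\{P_j,\widetilde P_j\}$ and the interval $[\alpha_j,\beta_j]$. The commutator $[P,a_le^{il\theta}]$ vanishes on $\ker(J-m)$ for all but at most $2|l|$ values of $m$. Summing over $l$, we see that if $Y$ is a bounded operator on $\cH$ commuting with $J$, then
\begin{equation}\label{comm}
\norm{[P,a^\sigma]Y}_2\leq C\sup_m\norm{Y|_{\ker(J-m)}}_2 .
\end{equation}
With $Y=\Pi$ the right hand side is $\cO(R^{1/2})$, by Proposition \ref{geom}, so $P$ is admissible. Next, for $k\in\cK$ and fixed $L$, we have $\norm{\widehat J-J/R}\leq\delta+o(1)$ on $\ran E_{k,L}$. Hence the spectrum of $\widehat J$ on $\ran PE_{k,L}$ lies in $[(j-3)\delta,(j+4)\delta]$. We may thus take $Q=\psi(\widehat J)$, where $\psi$ is continuous, equals $1$ on this interval, and is supported in $[(j-4)\delta,(j+5)\delta]$.

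\vskip2mm
To enter the strip $\alpha_j\leq\Im z\leq\beta_j$ we reduce the problem to matrices, by opening a gap in the spectrum of $D$. Fix $L=4b_0+4$, and write $E_k=E_{k,L}$. The operator $D_k=D+2LE_k$ has no spectrum in $(k-L,k+L)$. On the rectangle
$$
V_k=\{|\Re z-k|<3,\ |\Im z|<h+1\}
$$
we therefore have $\norm{(D_k-z)^{-1}}\leq1/(4b_0+1)$. Let $A=D+iB'$ act on $\ran P$, where $P$ commutes with $D$ and $\norm{B'}\leq2b_0$. Then
\begin{equation}\label{gap}
\Gamma(z):=(A+2LE_k-z)^{-1}=(D_k-z)^{-1}\big(1+iB'(D_k-z)^{-1}\big)^{-1}
\end{equation}
is holomorphic on $V_k$, and both $\Gamma$ and the last factor have norm at most $2$. On the space $\ran PE_k$, whose dimension we call $\nu$, define
$$
F_k(z)=1-2LE_k\Gamma(z)E_k .
$$
Then $\det F_k$ is a perturbation determinant, whose zeros in $V_k$ are the eigenvalues of $A$, with multiplicities. The resolvent identity gives
$$
F_k^{-1}=1+2LE_k(A-z)^{-1}E_k,\qquad (A-z)^{-1}=\Gamma+2L\,\Gamma F_k^{-1}E_k\Gamma .
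$$
Thus $s_i(F_k^{-1})\leq C\max(1,s_i((A-z)^{-1}))$ for all $i$, and the same holds with the two operators exchanged. For $\eps\leq1/C$ we get
\begin{equation}\label{equiv}
\ell(\eps F_k^{-1})\leq\ell\big(C\eps(A-z)^{-1}\big),\qquad
\ell\big(\eps(A-z)^{-1}\big)\leq\ell(C\eps F_k^{-1}).
\end{equation}

For $0<\eps\leq1$ consider the functions
$$
u_k=\log|\det F_k|,\qquad
v_k=\sum_{i=1}^\nu\log\max(s_i(F_k),\eps)=\max_{0\leq r\leq\nu}\big(\log\norm{{\textstyle\bigwedge^r}F_k}+(\nu-r)\log\eps\big).
$$
Both are subharmonic, and $\ell(\eps F_k^{-1})=v_k-u_k$. They are at most $C\nu$ on $V_k$. At $k+ih$ they are at least $-C\nu$, because $\norm{F_k^{-1}}\leq C$ there. By (\ref{sub}), on $V_k'=\{|\Re z-k|\leq2,\ |\Im z|\leq h\}$ we have, uniformly in $\eps$,
\begin{equation}\label{mass}
\norm{u_k}_{L^2(V_k')}+\norm{v_k}_{L^2(V_k')}+(\Delta_zu_k)(V_k')+(\Delta_zv_k)(V_k')\leq C\nu .
\end{equation}

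The trivial bound for the quantity in the next proposition is $C\delta^2$. The point is the gain of the square of the width of the strip.

\begin{prop}\label{strip}
Let $A=A(a^\sigma,P)$, where $\sigma\in\{-1,0,1\}$ and $P\in\{P_j,\widetilde P_j\}$. For all sufficiently small $\eps>0$, depending on $\delta$,
$$
\limsup_{R\to\infty}\ R^{-2}\sum_{k\in\cK}\int_{S_k}\ell\big(\eps(A-z)^{-1}\big)\leq Cw_j^2\delta^2 .
$$
\end{prop}

\begin{proof}
Since $|J|\leq\Lambda$, at most $C\delta R$ values of $J$ occur in $\ran PE_k$. So $\nu\leq C\delta R$, by Proposition \ref{geom}. Put $m_k=\ell(\eps F_k^{-1})\geq0$, and let $y_j$ be the midpoint of $[\alpha_j,\beta_j]$. Choose $0\leq\phi\in C_0^\infty((-2,2))$ with $\phi=1$ on $[-1,1]$, and $\Psi\in C_0^\infty((-3,3))$ with $\Psi''=1$ on $[-1,1]$. Consider the test function
$$
\Phi(x+iy)=w_j^2\,\phi(x-k)\,\Psi\Big(\frac{y-y_j}{w_j}\Big),
$$
which is supported in $V_k'$. By (\ref{mass}),
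$$
\int m_k\,\partial_y^2\Phi=\int\Phi\,\Delta_z(v_k-u_k)-\int m_k\,\partial_x^2\Phi\leq Cw_j^2\nu .
$$
Now $\partial_y^2\Phi=\phi(x-k)$ when $|y-y_j|\leq w_j$, and $|\partial_y^2\Phi|\leq C$ everywhere. The part of $V_k'$ where $|y-y_j|\geq w_j$ lies in the set $U_k$ of Proposition \ref{out}, with $w=w_j/2$. Therefore
$$
\int_{S_k}m_k\leq Cw_j^2\delta R+C\int_{U_k}m_k .
$$
We sum over $k\in\cK$, which has at most $\delta R+1$ elements, and use (\ref{outint}) and (\ref{equiv}).
\end{proof}

We can now glue the blocks.

\begin{prop}\label{glue}
For large $R$ there is a set $\Omega_R$ of area at most $C\omega\delta R$ such that
\begin{equation}\label{res}
\norm{(\cA-z)^{-1}}\leq e^{\kappa\delta R},\qquad z\in\bigcup_{k\in\cK}S_k\setminus\Omega_R .
\end{equation}
Moreover, for all sufficiently small $\eps>0$, depending on $\delta$,
\begin{equation}\label{glob}
\limsup_{R\to\infty}\ R^{-2}\sum_{k\in\cK}\int_{S_k\setminus\Omega_R}\ell\big(\eps(\cA-z)^{-1}\big)\leq C\omega\delta^2 .
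\end{equation}
\end{prop}

\begin{proof}
Put $G_j^\sigma=(A(a^\sigma,\widetilde P_j)-z)^{-1}$. Let $\Omega_R$ be the set of $z\in\bigcup S_k$ for which one of these inverses fails to exist or has norm greater than $e^{\kappa\delta R/2}$. If $\norm{G_j^\sigma}>e^{\kappa\delta R/2}$, then $\ell(\eps G_j^\sigma)\geq\kappa\delta R/3$, for fixed $\eps$ and large $R$. By Proposition \ref{strip} and Chebyshev's inequality, the area of $\Omega_R$ is at most
$$
C\sum_j\frac{w_j^2\delta^2R^2}{\kappa\delta R}\leq C\omega\delta R .
$$

Let $z\in\bigcup S_k\setminus\Omega_R$. Since $D$ commutes with $\widetilde P_j$, we have
\begin{equation}\label{par}
(\cA-z)\sum_jG_j^0P_j=1+i\sum_j(1-\widetilde P_j)B_aG_j^0P_j .
\end{equation}
We claim that
\begin{equation}\label{rot}
B_a=e^{-\sigma\kappa J}B_{a^\sigma}e^{\sigma\kappa J},\qquad G_j^0=e^{-\sigma\kappa J}G_j^\sigma e^{\sigma\kappa J},
\end{equation}
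in the sense of matrix elements between the eigenspaces of $J$. The first identity is the definition of $a^\sigma$. For the second, note that at least one of the operators $e^{\pm\kappa J}$ is bounded on $\ran\widetilde P_j$. It intertwines $A(a,\widetilde P_j)$ and $A(a^\sigma,\widetilde P_j)$, in one order or the other, and hence also their resolvents.

Write $1-\widetilde P_j=P^++P^-$, according to whether $J$ lies to the right or to the left of the block. Suppose that $P^+\neq0$ and let $m_0=(j+1)\delta R$. By (\ref{rot}),
$$
P^+B_aG_j^0P_j=\big(P^+e^{-\kappa(J-m_0)}\big)\,B_{a^1}G_j^1\,\big(e^{\kappa(J-m_0)}P_j\big).
$$
The first factor has norm at most $e^{-\kappa\delta R}$ and the last one at most $1$. The product therefore has norm at most $2b_0e^{-\kappa\delta R/2}$. The term with $P^-$ is estimated in the same way, using $\sigma=-1$ and $m_0=j\delta R$.

There are $2/\delta$ blocks, so for large $R$ the right hand side of (\ref{par}) has an inverse of norm at most $2$. Thus $\cA-z$ is surjective, and it is invertible because its index is zero. We get $\norm{(\cA-z)^{-1}}\leq(4/\delta)e^{\kappa\delta R/2}$, which implies (\ref{res}). By (\ref{sum}) we also have
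$$
\ell\big(\eps(\cA-z)^{-1}\big)\leq\sum_j\ell\big(4\eps\delta^{-1}G_j^0\big),
$$
and (\ref{glob}) follows from Proposition \ref{strip}.
\end{proof}

We now deduce Theorem \ref{thR}. Given $\gamma$, take $\delta$ so small that $\kappa\delta<\gamma(1-\delta)$. By (\ref{triv}) and (\ref{res}), the part of the exceptional set where $(1-\delta)R\leq\Re z\leq R$ lies in $\Omega_R$ when $R$ is large. We sum over the scales $(1-\delta)^iR$, $i\geq0$. The total area is then at most $C\omega R+C_\delta$, and the theorem follows from (\ref{omega}).

\section{Proof of Theorem \ref{thW}}

We keep the notation of Section 4, and compare $\cA$ with the block diagonal operator
$$
\cA^\flat=\bigoplus_jA(a,P_j)=D+iB^\flat,\qquad B^\flat=\sum_jP_jB_aP_j .
$$
Let $F_k,u_k$ and $F_k^\flat,u_k^\flat$ be the matrices and the subharmonic functions attached in Section 4 to $\cA$ and to $\cA^\flat$. Both matrices act on $\ran E_k$, which has dimension at most $CR$.

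\begin{prop}\label{dets}
We have
$$
\limsup_{R\to\infty}\ R^{-2}\sum_{k\in\cK}\int_{S_k}|u_k-u_k^\flat|\leq C\omega^{1/2}\delta .
$$
\end{prop}

\begin{proof}
By the resolvent identity,
$$
F_k-F_k^\flat=2iL\,E_k\Gamma(B_a-B^\flat)\Gamma^\flat E_k,\qquad B_a-B^\flat=\sum_j[B_a,P_j]P_j .
$$
By Proposition \ref{geom}, the Hilbert--Schmidt norm of $(D_k-z)^{-1}$ on $\ker(J-m)$ is bounded uniformly in $m$, $k$ and $z\in V_k$. So (\ref{comm}) and (\ref{gap}) give $\norm{F_k-F_k^\flat}_2\leq C/\delta$. Hence $\norm{F_k-F_k^\flat}_1\leq CR^{1/2}/\delta$. Applying (\ref{comp}) in both directions, and then (\ref{equiv}), we get
$$
|u_k-u_k^\flat|\leq\frac{CR^{1/2}}{\eps\delta}+\ell\big(C\eps(\cA-z)^{-1}\big)+\sum_j\ell\big(C\eps(A(a,P_j)-z)^{-1}\big).
$$
Fix $\eps$ small. By Propositions \ref{strip} and \ref{glue},
$$
\sum_k\int_{S_k\setminus\Omega_R}|u_k-u_k^\flat|\leq C\omega\delta^2R^2+o(R^2).
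$$
On $\Omega_R$ we use the $L^2$ bound in (\ref{mass}). Denoting area by $|\cdot|$, we obtain
$$
\sum_k\int_{S_k\cap\Omega_R}|u_k-u_k^\flat|\leq CR\sum_k|S_k\cap\Omega_R|^{1/2}\leq CR\,(\delta R)^{1/2}|\Omega_R|^{1/2}\leq C\omega^{1/2}\delta R^2 .
$$
This proves the proposition.
\end{proof}

All the eigenvalues satisfy $|\Im\tau|\leq2b_0$, so by Proposition \ref{real} it suffices to prove (\ref{W}) for $g\in C_0^\infty((-h,h))$. Constants may now depend on $g$. Let $\Sigma(R)$ be the sum of $g(\Im\tau)$ over the eigenvalues of $\cA$ whose real parts lie in
$$
I_R=((1-\delta)R,R],
$$
and let $\Sigma^\flat(R)$ be the same sum for $\cA^\flat$. Choose $\phi_0\in C_0^\infty((-1,1))$ with $\sum_{k\in\z}\phi_0(x-k)=1$. Then
$$
\sum_{\tau\in{\rm Spec}\,\cA}\phi_0(\Re\tau-k)\,g(\Im\tau)=\frac1{2\pi}\int_{S_k}u_k\,\Delta_z\big(\phi_0(\Re z-k)\,g(\Im z)\big),
$$
and similarly for $\cA^\flat$. We sum over $k\in\cK$. By Proposition \ref{real}, the eigenvalues near the ends of $I_R$ contribute $o(R^2)$. Proposition \ref{dets} then gives
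\begin{equation}\label{replace}
|\Sigma(R)-\Sigma^\flat(R)|\leq C\omega^{1/2}\delta R^2+o(R^2).
\end{equation}

The sum $\Sigma^\flat(R)$ can be computed one block at a time. By Proposition \ref{real}, the operator $A(a,P_j)$ has $\tr(P_j1_{I_R}(D))+o(R^2)$ eigenvalues with real part in $I_R$. By Proposition \ref{out}, all but $o(R^2)$ of them have their imaginary parts within the distance $\delta$ of $[\alpha_j,\beta_j]$. On the range of $P_j1_{I_R}(D)$, the spectrum of $c(\widehat J)$ lies in $[\alpha_j,\beta_j]$. Since $w_j\leq\omega^{1/2}$ and $\tr1_{I_R}(D)\leq C\delta R^2$, it follows that
$$
\Sigma^\flat(R)=\tr\big(g(c(\widehat J))\,1_{I_R}(\Lambda)\big)+\cO(\omega^{1/2}\delta R^2)+o(R^2),
$$
the trace being taken on $L^2(M)$. By Propositions \ref{calc} and \ref{geom}, this trace equals
$$
\big(N(R)-N((1-\delta)R)\big)\int g(\av{a}_\infty)\,d\mu+o(R^2).
$$

Finally, put
$$
e(R)=\sum_{0<\Re\tau\leq R}g(\Im\tau)-N(R)\int g(\av{a}_\infty)\,d\mu .
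$$
Together with (\ref{replace}), the last two formulas show that
$$
|e(R)-e((1-\delta)R)|\leq C\omega^{1/2}\delta R^2,\qquad R\geq R_\delta .
$$
Summing over the scales $(1-\delta)^iR$, we find that $\limsup R^{-2}|e(R)|\leq C\omega(\delta)^{1/2}$. We let $\delta\to0$ and use (\ref{omega}) to obtain (\ref{W}). The expression (\ref{disc}) for the limit was found in the proof of Proposition \ref{geom}. Theorem \ref{thW} is proved.

\begin{thebibliography}{99}

\bibitem{An} N. Anantharaman, {\it Spectral deviations for the damped wave equation}, Geom. Funct. Anal. {\bf 20} (2010), 593--626.

\bibitem{AL} M. Asch and G. Lebeau, {\it The spectrum of the damped wave operator for a bounded domain in $\real^2$}, Experiment. Math. {\bf 12} (2003), 227--241.

\bibitem{BGS} J. Bourgain, M. Goldstein, and W. Schlag, {\it Anderson localization for Schr\"odinger operators on $\z^2$ with quasi-periodic potential}, Acta Math. {\bf 188} (2002), 41--86.

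\bibitem{CdV} Y. Colin de Verdi\`ere, {\it Spectre conjoint d'op\'erateurs pseudo-diff\'erentiels qui commutent. II. Le cas int\'egrable}, Math. Z. {\bf 171} (1980), 51--73.

\bibitem{CT} J. M. Combes and L. Thomas, {\it Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. {\bf 34} (1973), 251--270.

\bibitem{GK} I. C. Gohberg and M. G. Krein, {\it Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., Providence, 1969.

\bibitem{Gong} Y. Gong, {\it The spectral concentration for damped waves on compact Anosov manifolds}, arXiv:2411.02929.

\bibitem{Hi} M. Hitrik, {\it Eigenfrequencies and expansions for damped wave equations}, Methods Appl. Anal. {\bf 10} (2003), 543--564.

\bibitem{HS1} M. Hitrik and J. Sj\"ostrand, {\it Rational invariant tori, phase space tunneling, and spectra for non-selfadjoint operators in dimension 2}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 41} (2008), 513--573.

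\bibitem{HS2} M. Hitrik and J. Sj\"ostrand, {\it Diophantine tori and Weyl laws for non-selfadjoint operators in dimension two}, Comm. Math. Phys. {\bf 314} (2012), 373--417.

\bibitem{HSV} M. Hitrik, J. Sj\"ostrand, and S. V\~u Ng\d{o}c, {\it Diophantine tori and spectral asymptotics for non-selfadjoint operators}, Amer. J. Math. {\bf 129} (2007), 105--182.

\bibitem{KMS} S. Kerckhoff, H. Masur, and J. Smillie, {\it Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. {\bf 124} (1986), 293--311.

\bibitem{MM} A. S. Markus and V. I. Matsaev, {\it Comparison theorems for spectra of linear operators, and spectral asymptotics}, Trudy Moskov. Mat. Obshch. {\bf 45} (1982), 133--181.

\bibitem{No} S. Nonnenmacher, {\it Spectral theory of damped quantum chaotic systems}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2011), arXiv:1109.0930.

\bibitem{OA} OpenAI, {\it Ergodicity of triangular billiards with an irrational angle}, preprint, 2026, github.com/openai/math.

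\bibitem{Sj} J. Sj\"ostrand, {\it Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. {\bf 36} (2000), 573--611.

\bibitem{TV} T. Tao and V. Vu, {\it Random matrices: universality of ESDs and the circular law}, with an appendix by M. Krishnapur, Ann. Probab. {\bf 38} (2010), 2023--2065.

\bibitem{ZZ} S. Zelditch and M. Zworski, {\it Ergodicity of eigenfunctions for ergodic billiards}, Comm. Math. Phys. {\bf 175} (1996), 673--682.

\end{thebibliography}
\end{document}
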